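\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\title{Young books, a $q$-Selberg integral on the unit circle, and product formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\maj}{\mathrm{maj}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand\vectr{\boldsymbol{r}}
\newcommand\vects{\boldsymbol{s}}

\begin{document}

\begin{abstract}
Kim and Okada wrote the major index generating function of Young books as a
$q$-Selberg integral for $0<q<1$, and evaluated it in three cases. We extend
their formula to an arc of the unit circle, where the Jackson integral becomes a
Riemann integral. We then determine all parameters for which the integral has a
product formula for every exponent $r$. The same list remains complete for each
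individual $r$ beyond an absolute constant. It is complete for every individual
$r$ when the book has at most two pages or has no extra columns.
\end{abstract}

\maketitle

\section{Introduction}

For $\alpha,\beta,\gamma>0$ and $\Delta(x)=\prod_{1\le i<j\le n}(x_j-x_i)$,
Selberg's formula \cite{Sel} reads
\begin{multline}\label{eq:Selberg}
\frac1{n!}\int_{[0,1]^n}|\Delta(x)|^{2\gamma}\prod_{i=1}^n x_i^{\alpha-1}(1-x_i)^{\beta-1}\,dx\\
=\prod_{j=1}^n\frac{\Gamma(\alpha+(j-1)\gamma)\Gamma(\beta+(j-1)\gamma)\Gamma(j\gamma)}
{\Gamma(\alpha+\beta+(n+j-2)\gamma)\Gamma(\gamma)}.
\end{multline}
Kim and Oh \cite{KimOh} used it to count Young books, which are defined as follows.
Let $\vectr=(r_1,\dots,r_m)$ and $\vects=(s_1,\dots,s_m)$ be weak compositions of
$r$ and $s$. The $k$th page is an $(r_k+n)\times(n+s_k)$ rectangle without the
staircase $(n-1,\dots,1)$ in its lower left corner. The $m$ pages are glued along
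the leftmost cells of their last $n$ rows. A \emph{Young book} is a numbering of the
resulting $N$ cells by $1,\dots,N$ that increases along rows and columns.

Young books are the linear extensions of a poset. Let
$W(q)=\sum_B q^{\maj(B)}$ be their major index generating function with respect
to a natural labeling. From now on $\alpha=r+1$, and
\[
f(x)=\Delta(x)^m\prod_{i=1}^n x_i^{\alpha}\prod_{k=1}^m(qx_i;q)_{s_k},
\qquad
J(q)=\sum_{k_1>\dots>k_n\ge0}f(q^{k_1},\dots,q^{k_n}).
\]
The main theorem of Kim and Okada \cite[Theorem 1.1]{KO} says that, for $0<q<1$,
\begin{multline}\label{eq:KO}
\frac1{n!}\int_{[0,1]^n}|\Delta(x)|^m\prod_{i=1}^n x_i^r\prod_{k=1}^m(qx_i;q)_{s_k}\,d_qx
=(1-q)^nJ(q)\\
=\frac{q^{b}}{[N]_q!}\prod_{k=1}^m\frac{F_q(n+r_k+s_k)}{F_q(r_k)F_q(s_k)}\;W(q),
\end{multline}
where $b=\alpha\binom n2+m\binom n3$ and $F_q(l)=\prod_{i<l}[i]_q!$.
In particular $J$ is a rational function.

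Our first result extends \eqref{eq:KO} to $|q|=1$. Let $A=\alpha+s+m(n-1)$ be the
degree of $f$ in one variable. If $m$ is even or $n=1$, put
\[
T_0=A,\qquad K(u)=\frac1{n!}\prod_{i=1}^n\frac1{1+u_i}.
\]
Otherwise put
\[
T_0=2A-m,\qquad
K(u)=\frac{1}{\lfloor n/2\rfloor!\,\lceil n/2\rceil!}
\prod_{i<j}(u_j-u_i)^{(-1)^{j-i}}\prod_{i\text{ even}}u_i\prod_{n-i\text{ even}}\frac1{1+u_i}.
\]

\begin{thm}\label{thm:circle}
Let $T>T_0$ be real, $q=e^{2\pi\ii/T}$ and $q^{1/2}=e^{\pi\ii/T}$. Then
\begin{equation}\label{eq:circle}
J(q)=\Bigl(\frac{\ii T}{2\pi}\Bigr)^n\int_{(0,\infty)^n}
f(q^{-1/2}x)\,K(x_1^T,\dots,x_n^T)\,\frac{dx_1\cdots dx_n}{x_1\cdots x_n}.
\end{equation}
If the nonzero $s_k$, if any, all equal the same even number, then $J(q)\ne0$.
\end{thm}

We say that $W$ has a \emph{product formula} if it is a quotient of products of
$q$-integers, that is, if all its zeros are roots of unity. By \eqref{eq:Selberg},
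the number $W(1)$ always factors. For $W(q)$, product formulas are given in
\cite[Theorem 4.1]{KO} when $m=1$, $s\le1$ and when $m=2$, $s_1s_2=0$, and the
authors remark that they have none for $m=1$, $s\ge2$. We call $(n,\vects)$
\emph{classical} if
\[
m=1\text{ and }s\le1,\qquad\text{or}\qquad m=2\text{ and }s_1s_2\le1,
\qquad\text{or}\qquad n=1\text{ and }\sum_{k<l}s_ks_l\le1 .
\]
Let $m'$ be the number of $k$ with $n+s_k\ge2$, so that $m'=m$ unless $n=1$.

\begin{thm}\label{thm:main}
If $(n,\vects)$ is classical, then $W$ has a product formula for every $\vectr$.
If $(n,\vects)$ is not classical, then $W$ has no product formula in each of the
following cases:
\begin{enumerate}
\item[(a)] $r+m'\ge C$, where $C$ is an absolute constant;
\item[(b)] $m\le2$;
\item[(c)] $s=0$, or $n\ge3$ and all $s_k$ are even;
\item[(d)] two nonzero parts of $\vects$ are different.
\end{enumerate}
In particular, the integral \eqref{eq:KO} has a product formula for all $r$, or
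even for one $r\ge C$, if and only if $(n,\vects)$ is classical.
\end{thm}

We expect that the conditions (a)--(d) can be dropped, but we have not proved this.
In the cases not covered, $m\ge3$, $r+m'<C$, the nonzero $s_k$ have a common value,
and either this value is odd or $n\le2$. The constant $C$ comes from a compactness
argument and is not computed.

Other posets and labelings do give products. Kim and Stanton \cite{KS} realized the
Askey--Habsieger--Kadell $q$-Selberg integral on a different poset. Two-page books
are skew tableaux, and with the labeling that corresponds to semistandard tableaux
they have a product formula \cite{MPP,KY}. Kim and Yoo \cite{KY} also observed large
irreducible factors in a $q$-integral close to \eqref{eq:KO}. The nearest
nonexistence result that we know is due to Borz\`i and D'Al\`i \cite{BD}: a Koszul
algebra with cyclotomic Hilbert series is a complete intersection. It concerns
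standard gradings and does not apply to the major index. Part (d) is an easy case of
Stanley's reciprocity for $P$-partitions \cite[\S3.15]{EC1}. The idea of replacing
Jackson integrals by contour integrals when $|q|=1$ is known from the work of
Jimbo and Miwa \cite{JM}.

Section~\ref{sec:gf} collects properties of $J$ and treats the classical cases and (d).
Theorem~\ref{thm:circle} is proved in Section~\ref{sec:circle}, and is combined with
congruences in Section~\ref{sec:cong} to give (c). Parts (b) and (a) are proved in
Sections~\ref{sec:two} and~\ref{sec:three}.

\section{The generating function and its poles}\label{sec:gf}

Put $\sigma=\max_k s_k$ and $\zeta_d=e^{2\pi\ii/d}$. Let $J(z,q)$ be the series $J(q)$
with the factor $q^{\alpha(k_1+\dots+k_n)}$ replaced by $z^{k_1+\dots+k_n}$.
By \cite[Theorem 1.2 and Lemma 3.2]{KO},
\begin{equation}\label{eq:JG}
\begin{gathered}
J(z,q)=z^{\binom n2}q^{m\binom n3}\prod_{k=1}^m\prod_{h=s_k}^{n+s_k-1}(q;q)_h\cdot G(z,q),\\
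G(z,q)=\sum_{\ell(\lambda)\le n}z^{|\lambda|}\prod_{k=1}^m s_\lambda(1,q,\dots,q^{n+s_k-1}).
\end{gathered}
\end{equation}
We write $G(q)=G(q^\alpha,q)$. A rational function is \emph{cyclotomic} if it is a
finite product $\pm q^e\prod_d\Phi_d(q)^{\mu_d}$, where $e,\mu_d\in\Z$ and $\Phi_d$ is
the $d$th cyclotomic polynomial. Thus $W$ has a product formula if and only if
$J(q)$, or equivalently $G(q)$, is cyclotomic.

Write $f=\sum_a c_ax^a$ with $c_a\in\Z[q]$. If $m$ is even, then $f$ is symmetric and
vanishes when two variables agree, so
\begin{equation}\label{eq:even}
J(q)=\frac1{n!}\sum_a\frac{c_a}{\prod_i(1-q^{a_i})}
=\sum_{a_1\ge\dots\ge a_n}\frac{c_a/|\mathrm{Stab}(a)|}{\prod_i(1-q^{a_i})}.
\end{equation}
The last numerators lie in $\Z[q]$, because $f$ is the sum of all permutations of
$x_2x_3^2\cdots x_n^{n-1}f/\Delta$.

If $m$ is odd, we pair the variables as in de Bruijn's method \cite{dB}. The pairs are
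$(x_{n-1},x_n)$, $(x_{n-3},x_{n-2})$, \dots, and $x_1$ is left alone when $n$ is odd.
Since $f$ is antisymmetric and the signs of all matchings add up to $1$,
\begin{equation}\label{eq:odd}
J(q)=\frac1{\lfloor n/2\rfloor!}
\sum_{\substack{k_1,\dots,k_n\ge0\\ k_{n-1}>k_n,\ k_{n-3}>k_{n-2},\ \dots}}f(q^{k_1},\dots,q^{k_n}).
\end{equation}
Antisymmetrizing within each pair, we see that $J$ is a $\mathbb Q[q]$-linear
combination of products indexed by the monomials $x^a$ of $f$. An unpaired variable
contributes $1/(1-q^{a_1})$, and a pair contributes
\begin{equation}\label{eq:pair}
\frac{u-v}{(1-u)(1-v)(1-uv)},\qquad u=q^{a_{j-1}},\quad v=q^{a_j}.
\end{equation}

For either parity, it follows that $J$ has no pole at $\zeta_d$ for $d>T_0$. The same
expansions hold for $J(z,q)$, with $zq^{a_i-\alpha}$ in place of $q^{a_i}$. If
$E\in\Z[z,q]$ clears the poles of $J(z,q)$ in $z$, then $E\cdot G(z,q)\in\Z[z,q]$,
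because $G(z,q)\in\Z[q][[z]]$.

By the degree of a rational function we mean that of its numerator minus that of its
denominator.

\begin{lem}\label{lem:rec}
The degree of $G(z,q)$ in $z$ is $-n(n+\sigma)$. If all $s_k$ equal $\sigma$, then
\[
\deg G(q)=-n(n+\sigma)\bigl(\alpha+m(n+\sigma-1)/2\bigr).
\]
If $0<s_k<\sigma$ for some $k$, then $J(q)$ is not cyclotomic.
\end{lem}

\begin{proof}
Inverting all $u_i$ turns the rational function $\sum_{k_1>\dots>k_n\ge0}u^k$ into
$(-1)^n\sum_{k_1\ge\dots\ge k_n\ge1}u^k$. Apply this to each monomial of $f$. Only the
terms with $k_1>\dots>k_n>\sigma$ survive, and we get
\[
J(1/z,1/q)=(-1)^n\bigl(z^nq^{m\binom n2}\bigr)^{\sigma+1}\tilde J(z,q),
\]
where $\tilde J$ is defined like $J$, with $(q^{1+\sigma-s_k}x_i;q)_{s_k}$ in place of
$(qx_i;q)_{s_k}$. The lowest power of $z$ in $\tilde J$ is $z^{\binom n2}$, and both
$J(q)$ and $\tilde J(q)$ are $q^b(1+O(q))$. The two degrees now follow from \eqref{eq:JG}.

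If $J(q)$ is cyclotomic, then $J(1/q)=\pm q^eJ(q)$ for some $e$, so $\tilde J(q)=J(q)$.
But if $0<s_k<\sigma$, then $\tilde J(q)>J(q)$ term by term for $0<q<1$.
\end{proof}

This proves Theorem~\ref{thm:main}(d). We turn to the classical cases. If $n=1$, then
$J$ is unchanged when zero parts are added to or removed from $\vects$, so we may
take $m=2$. The only case not in \cite[Theorem 4.1]{KO} is then $\vects=(1,1)$. As is
done there for $m=s=1$, we subtract the partitions of length $n+1$, and the Cauchy
identity gives
\[
G(z,q)=\bigl(1-z^{n+1}q^{n(n+1)}\bigr)\prod_{i,j=0}^n\frac1{1-zq^{i+j}}.
\]

\section{The $q$-Selberg integral on the unit circle}\label{sec:circle}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Put $\omega=\ii T/2\pi$. For $0<a,a'<T$, Euler's integrals for $\pi/\sin$ and $\pi\cot$ give
\begin{align}
\frac1{1-q^a}&=\omega\int_0^\infty\frac{(q^{-1/2}x)^a}{1+x^T}\,\frac{dx}x,\label{eq:sin}\\
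\frac{q^a}{1-q^a}-\frac{q^{a'}}{1-q^{a'}}&=\omega\int_0^\infty\frac{t^a-t^{a'}}{1-t^T}\,\frac{dt}t.\label{eq:cot}
\end{align}
For even $m$, and for $n=1$, formula \eqref{eq:circle} follows by applying
\eqref{eq:sin} to \eqref{eq:even}.

Let $m$ be odd and $n\ge2$, and let $(x,y)$ be one of the pairs in \eqref{eq:odd}. The
degree of $f$ in $(x,y)$ is $T_0$. Put $x=ty$. The sum over this pair runs
independently over $t=q,q^2,\dots$ and $y=1,q,\dots$, and $f$ vanishes at $t=1$.
We continue the first sum by \eqref{eq:cot} and the second by \eqref{eq:sin}. This
replaces the sum by the integral of $f(\dots,q^{-1/2}x,q^{-1/2}y,\dots)$ against
\[
\omega^2\frac{v}{(1+v)(v-u)}\,\frac{dx\,dy}{xy},\qquad u=x^T,\quad v=y^T.
\]
An unpaired variable gives the same kernel with $u=0$. The resulting $n$-fold integral
converges absolutely, since $f$ is divisible by all the factors $1-t$.

Now average over the $\lceil n/2\rceil!$ permutations of $x_n,x_{n-2},\dots$. As $f$ is
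antisymmetric, $\prod_i(v_i-u_i)^{-1}$ is replaced by
$\det\bigl((v_j-u_i)^{-1}\bigr)/\lceil n/2\rceil!$. Cauchy's determinant formula
turns the kernel into $K$, which proves \eqref{eq:circle}.

Finally, let all nonzero $s_k$ equal the even number $\sigma$. Since
$f(q^{k_1},\dots,q^{k_n})=0$ when some $k_i\in[-\sigma,-1]$, the series $J$ does not
change if $f(x)$ is replaced by $f(q^{-\sigma/2}x)$. The proof above applies to this
polynomial too. It shows that $J(q)$ is $\omega^n$ times a power of $q^{1/2}$ times
\begin{equation}\label{eq:pos}
\int_{(0,\infty)^n}\Delta(x)^mK(x_1^T,\dots,x_n^T)
\prod_{i=1}^nx_i^{r}\prod_{k=1}^m\prod_{l=1}^{s_k/2}\bigl|1-q^{l-1/2}x_i\bigr|^2\,dx.
\end{equation}
For odd $m$, the kernel has the sign of $\Delta(x)$. So the integrand is positive almost
everywhere for every $m$, and $J(q)\ne0$.
\end{proof}

\section{Poles and congruences}\label{sec:cong}

In this section we prove Theorem~\ref{thm:main}(c) for $m\ge3$; the case $m\le2$ is part
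of (b). We have $n\ge2$, and by (d) we may assume that all nonzero $s_k$ equal the same
even number. Suppose that $J$ is cyclotomic. By Theorem~\ref{thm:circle}, $\mu_d=0$
for $d>T_0$. We have $J\in\Z[[q]]$, so it can be reduced modulo a prime $p$. For
$p\nmid d$ we have $\Phi_{dp^j}\equiv\Phi_d^{\varphi(p^j)}\pmod p$, and these $\Phi_d$
are separable and pairwise coprime modulo $p$. Hence:
\begin{itemize}
\item[$(*)$] if $p\nmid d$ and $2d>T_0$, then the order of $J\bmod p$ at a primitive
$d$th root of unity in $\overline{\mathbb F}_p$ equals the order of $J$ at $\zeta_d$.
\end{itemize}
We show that this is impossible.

\subsection*{Odd $m$}
Take $p=2$ and $d=T_0$, which is odd. At $T=T_0$ the integral \eqref{eq:pos} diverges.
Indeed, keep $x_1,\dots,x_{n-2}$ in disjoint compact intervals and let
$x_{n-1}/x_n\in[1/3,1/2]$. As $x_n\to\infty$, the density with respect to
$\prod dx_i/x_i$ is of exact order $x_n^{T_0-T}$. By Fatou's lemma,
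$|J(e^{2\pi\ii/T})|\to\infty$ as $T\downarrow T_0$. So $J$ has a pole at $\zeta_d$.

Modulo $2$, the polynomial $\Delta^2$ is the sum of all permutations of
$\prod_ix_i^{2i-2}$, and $f/\Delta^2$ is symmetric. Moreover $f/\Delta^2$ vanishes when
two variables agree, as $m\ge3$. Therefore
\[
J\equiv\sum_{k_1,\dots,k_n\ge0}g(q^{k_1},\dots,q^{k_n})\pmod2,
\qquad g=\frac f{\Delta^2}\prod_{i=1}^nx_i^{2i-2}.
\]
The denominator of the right side is a product of factors $1-q^a$ with $a\le A<d$.
This contradicts $(*)$.

\subsection*{Even $m=2\gamma$ and $n\ge3$}
Put
\[
d_j=A-(j-1)\gamma,\qquad D_j=\frac{(j\gamma)!}{\gamma!^j\,j!}.
\]
Choose a prime $p$ with $\gamma<p<2\gamma$. It divides $D_2$ and
$D_3=\binom{3\gamma-1}{\gamma-1}D_2$. As $d_2-d_3=\gamma$, there is $j\in\{2,3\}$ such
that $p\nmid d_j$. Let $d=d_j$, and note that $2d>A$.

The degree of $f$ in any $i$ variables is $id_i$, so a monomial of $f$ has at most $j$
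exponents equal to $d$. By Dyson's identity \cite{Good}, the coefficient of
$(x_1\cdots x_j)^{(j-1)\gamma}$ in $\Delta(x_1,\dots,x_j)^{2\gamma}$ is $\pm j!D_j$.
Hence the terms of \eqref{eq:even} with exactly $j$ exponents equal to $d$ add up to
\[
\pm q^e\,\frac{D_j\,J_{n-j}(q)}{(1-q^d)^j}
\]
for some $e$. Here $J_{n-j}$ is $J$ in $n-j$ variables, and $J_0=1$. Since $d>A-jm$,
Theorem~\ref{thm:circle} shows that $J_{n-j}(\zeta_d)$ is finite and nonzero. So $J$ has a
pole of order $j$ at $\zeta_d$, while modulo $p$ the order is at most $j-1$. This
contradicts $(*)$.

\subsection*{Even $m=2\gamma$, $n=2$ and $s=0$}
Let $\gamma\ge3$, let $p$ be a prime factor of $\gamma$, and choose $e\in\{1,2\}$ such that
$p$ does not divide $d=A-e$. The only term of \eqref{eq:even} with a pole at $\zeta_d$ is
\[
\pm\binom me\Big/\bigl((1-q^{\alpha+e})(1-q^d)\bigr).
\]
It vanishes modulo $p$, contrary to $(*)$. If $\gamma=2$, then \eqref{eq:even} shows
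that $J$ is a cyclotomic function times
\[
1+3q^{d-1}+4q^d+3q^{d+1}+q^{2d},\qquad d=\alpha+2\ge3.
\]
The $d$th powers of the $2d$ zeros of this polynomial add up to $-4d$, so the zeros are
not all roots of unity. This completes the proof of (c) for $m\ge3$. \qed

\section{Books with at most two pages}\label{sec:two}

In this section we prove Theorem~\ref{thm:main}(b). By (d), we may assume that all $s_k$
equal $\sigma\ge2$, and that $n\ge2$ if $m=1$. Suppose that $G(q)$ is cyclotomic. Put
\[
L=n+\sigma,\qquad c=\alpha+m(L-1)/2,\qquad \nu=\lfloor mn/2\rfloor.
\]
We shall find a prime $p$ at which the pole of $J$ is incompatible with \eqref{eq:Selberg}.

\begin{lem}\label{lem:prime}
If $m=2$, then $\alpha+2n\le\sigma$ and there is a prime $p$ with $3\sigma/2-1<p\le2\sigma$.
If $m=1$, then $\alpha<\sigma$ and there is a prime $p$ with $\alpha+L\le p\le2\sigma+1$.
\end{lem}

\begin{proof}
For every integer $l\ge3$,
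\begin{equation}\label{eq:Nagura}
\text{there is a prime in }(3l/2-1,\,2l].
\end{equation}
For $l\ge18$ this follows from Nagura's theorem \cite{Nag} that there is a prime between
$x$ and $6x/5$ when $x\ge25$. For smaller $l$ use $5,7,11,13,19,23,31$.

Let $1/\Pi(q)$ be the series $G(q)$ with the condition $\ell(\lambda)\le n$ removed. By the
Schur--Littlewood and Cauchy identities, it is the Hilbert series of the suitably graded
polynomial ring $\mathrm{Sym}(\mathbb C^L\oplus\bigwedge^2\mathbb C^L)$ or
$\mathrm{Sym}(\mathbb C^L\otimes\mathbb C^L)$, and $\deg\Pi=L^2c$. The components with
$\ell(\lambda)>n$ span an ideal, so $P=\Pi G$ is a polynomial. Its degree is
$D=\sigma Lc$ by Lemma~\ref{lem:rec}. Since $J$ has a pole of order $n$ at $q=1$,
\eqref{eq:JG} shows that $P$ vanishes there to order $\kappa=\sigma+m\binom\sigma2$.

Put $M=(n+1)(\alpha+mn/2)$. Then $P=1-q^M+O(q^{M+1})$. For $m=1$ we need more terms. Up to
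degree $n+2$ we have $\sum_{\ell(\lambda)>n}s_\lambda=e_{n+1}(1+e_1)$, and hence
\[
P=1-q^M\sum_{e\ge0}\varepsilon_eq^e+O(q^{M+2\alpha}),
\]
where $\varepsilon_e$ is the number of partitions of $e$ into at most $n+1$ parts, each less
than $\sigma$. So the $j$th power sum of the zeros of $P$ is $0$ for $0<j<M$, and is
$j\varepsilon_{j-M}$ for $M\le j<M+k$. Here $1\le k\le2\alpha$ if $m=1$, while $k=1$ and
$\varepsilon_0=1$ if $m=2$.

We use Fej\'er's kernel. The sum of $|1+\zeta+\dots+\zeta^{M+k-1}|^2$ over the zeros
$\zeta$ of $P$ is at least $\kappa(M+k)^2$. Expanding it gives
\begin{equation}\label{eq:Fejer}
\frac D\kappa-M\ge k-\frac2\kappa\sum_{e=0}^{k-1}(k-e)\,\varepsilon_e\,\frac{M+e}{M+k}.
\end{equation}

If $m=2$, the left side is $t(\sigma-1)/\sigma$ with $t=\sigma-n(\alpha+n-1)$, and the right
side exceeds $1-2/\sigma^2$. Hence $t\ge2$, which implies $\sigma\ge\alpha+2n\ge3$. Now apply
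\eqref{eq:Nagura}.

If $m=1$, the left side is $t(\sigma-1)/(\sigma+1)$ with $t=\sigma-(n-1)\alpha-n(n-3)/2$. Hence
\begin{equation}\label{eq:t}
t>k+\frac{2k\sigma-4E_k}{\sigma(\sigma-1)},\qquad E_k=\sum_{e=0}^{k-1}(k-e)\varepsilon_e .
\end{equation}
As $E_1=1$ and $E_2=3$, we get $t\ge2$, and $t\ge3$ if $\sigma\ge3$. In particular
$\alpha<\sigma$. If $\sigma\ge2\alpha+2n-3$, then \eqref{eq:Nagura} with $l=\sigma+1$ provides $p$.
The bounds on $t$ give this inequality whenever $n\ge3$.

There remains the case $m=1$, $n=2$, $\sigma\le2\alpha$. Here $\alpha+L=2\sigma+3-t$. Suppose that
the $t$ integers $2\sigma+3-t,\dots,2\sigma+2$ are all composite. For $e<\sigma$, the number
$\varepsilon_e$ is the integer nearest to $(e+3)^2/12$. Summing
$|(1-\zeta^M)(1+\zeta+\dots+\zeta^{\sigma-1})|^2$ over the zeros of $P$, we obtain
\[
\sigma D\ge M\sum_{e<\sigma}(\sigma-e)\frac{e^2}{12}=\frac{M\sigma^2(\sigma^2-1)}{144}.
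\]
Since $D<\frac23M\sigma(\sigma+2)$, this gives $\sigma\le97$. We have $E_3\le7$, $E_5\le25$ and
$E_{14}\le564$, and there are three ranges.
\begin{itemize}
\item Let $47\le\sigma\le97$. Then \eqref{eq:t} with $k=14$ gives $t\ge14$, but there are no
$14$ consecutive composite numbers below $200$.
\item Let $10\le\sigma\le46$. Then $k=5$ gives $t\ge6$, but there are no $6$ consecutive
composite numbers below $95$.
\item Let $\sigma\le9$. As $2\sigma+1$ is composite, $\sigma\in\{4,7\}$ and $t=3$. For $\sigma=7$
this contradicts \eqref{eq:t} with $k=3$. For $\sigma=4$ we have $\alpha=2$, $M=9$, $\kappa=10$,
and \eqref{eq:Fejer} with $k=3$ reads $9/5\ge37/20$, which is false.\qedhere
\end{itemize}
\end{proof}

Fix such a prime $p$, and write $\zeta=\zeta_p$. We have $p\ge L$. Moreover $2p>A$ if $m=2$, and
$p>2\alpha+n$ if $m=1$.

\begin{lem}\label{lem:pole}
The function $J$ has a pole of order $\nu$ at $\zeta$.
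\end{lem}

\begin{proof}
By the dual Cauchy identity,
\begin{equation}\label{eq:dual}
\Delta(x)\prod_{i=1}^n(qx_i;q)_\sigma
=\pm\sum_{\lambda\subseteq(\sigma^n)}(-1)^{|\lambda|}s_{\lambda'}(q,\dots,q^\sigma)
\det\bigl(x_i^{\lambda_j+n-j}\bigr).
\end{equation}
Since $p\ge L$, all sines in Weyl's product formula for $s_{\lambda'}(\zeta,\dots,\zeta^\sigma)$
are positive. So at $q=\zeta$ the coefficient of the determinant is a positive multiple of
$\eta^{|\lambda|}$, where $\eta=-\zeta^{(\sigma+1)/2}$.

Let $m=2$. By \eqref{eq:even}, we must show that the coefficient of $(x_1\cdots x_n)^p$ in $f$ is
nonzero at $\zeta$. In the square of \eqref{eq:dual}, the contributing pairs $(\lambda,\mu)$ are
those with $\lambda_i+\mu_{n+1-i}=p-\alpha-n+1$ for all $i$. They exist, because this number lies in
$[0,2\sigma]$. Each product of determinants contributes $(-1)^{\binom n2}n!$, and
$|\lambda|+|\mu|$ is constant. So there is no cancellation.

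Let $m=1$ and $n=2\nu$. Put $a_j=\alpha+\lambda_j+n-j$, so that $0<a_j<p$. By the
Schur--Littlewood identity, the sum of $\det(q^{k_ia_j})$ over $k_1>\dots>k_n\ge0$ continues at
$q=e^{2\pi\ii/T}$ to
\[
(-1)^{\binom n2}\prod_{j}\frac{\ii\,q^{-a_j/2}}{2\sin(\pi a_j/T)}
\prod_{i<j}\frac{\sin(\pi(a_i-a_j)/T)}{\sin(\pi(a_i+a_j)/T)}.
\]
Its pole at $T=p$ has order at most $\nu$, with equality exactly when $a_j+a_{n+1-j}=p$ for all
$j$. Such $a$ occur: take the $2\nu$ consecutive integers centered at $p/2$. For all such $a$ the
size $|\lambda|$ is the same, and exactly $\bigl(\binom n2-\nu\bigr)/2$ of the sums $a_i+a_j$
exceed $p$. So the leading coefficients have the same argument and do not cancel.

Let $m=1$ and $n=2\nu+1$. By \eqref{eq:odd}, we may sum freely over $k_1\ge0$, and over
$k_2>\dots>k_n\ge0$. Write
$\prod_{i\ge2}(x_i-x_1)=\sum_j(-1)^je_j(x_2,\dots,x_n)\,x_1^{2\nu-j}$. After summing over $k_1$,
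the coefficient of $e_j$ is
\[
(-1)^j\,(q;q)_\sigma\big/(q^{\alpha+2\nu-j};q)_{\sigma+1}.
\]
As $p\ge\alpha+L$, its value at $\zeta$ is a positive multiple of $\eta^j$, up to a nonzero factor
independent of $j$. Now apply \eqref{eq:dual} in $2\nu$ variables and Pieri's rule. We again get
determinants with $a_j<p$ whose coefficients are positive multiples of $\eta^{|\lambda|}$, and
the previous paragraph applies.
\end{proof}

\begin{lem}\label{lem:zeros}
The function $G(q)$ has fewer than $\nu p(p-1)$ zeros, counted with multiplicity.
\end{lem}

\begin{proof}
Let $m=2$. If $j$ exponents of a monomial of $f$ equal $\alpha+e$, then $j-1\le e\le2L-1-j$. By
\eqref{eq:even}, $\prod_{j=1}^n\prod_{e=j-1}^{2L-1-j}(1-zq^e)$ is a denominator of $G(z,q)$. At
$z=q^\alpha$ it has degree $n(L+\sigma)c$. By Lemma~\ref{lem:rec}, the numerator has degree
$n\sigma c\le2n\sigma(\sigma-1)$. This is less than $np(p-1)$, because $p\ge(3\sigma-1)/2$, and $p=5$
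if $\sigma=3$.

Let $m=1$. The exponents of a monomial of $f$ are distinct and lie in $[\alpha,\alpha+L-1]$. If $j$
pairs of them have sum $2\alpha+e$, then $2j-1\le e\le2L-1-2j$. So
\[
\prod_{j=1}^\nu\prod_{e=2j-1}^{2L-1-2j}(1-z^2q^e)\cdot\prod_{e=0}^{L-1}(1-zq^e)
\]
is a denominator. For even $n$ we may omit the $\sigma$ factors $1-zq^e$ with $\nu\le e<L-\nu$.
Indeed, their $\nu$th powers divide the first product, and each factor \eqref{eq:pair} has only
simple poles in $z$. For either parity, the denominator then has degree $(nL+2\nu\sigma)c$ at
$z=q^\alpha$. The numerator has degree
$\nu\sigma(2\alpha+L-1)<\nu(\alpha+L-1)^2<\nu p(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
The limit of $(1-q)^nJ(q)$ at $q=1$ is \eqref{eq:Selberg} with $\beta=m\sigma+1$ and $\gamma=m/2$.
We claim that this rational number is a $p$-adic unit. For $m=2$ it equals
\[
\prod_{j=1}^n\frac{(\alpha+j-2)!\,(j-1)!\,(2\sigma+j-1)!}{(\alpha+2\sigma+n+j-2)!}.
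\]
The first two factorials are prime to $p$, and each of the other two contains $p$ exactly once.
For $m=1$, all arguments of $\Gamma$ are at most $p$. A gamma value contains $p$, and then exactly
once, only when its argument is a nonintegral half-integer greater than $p/2$. This happens for
$\nu$ of the factors $\Gamma(\beta+(j-1)/2)$, for $\nu$ factors of the denominator, and for no
others. The claim follows.

For $d>1$, the value $\Phi_d(1)$ is $p$ if $d$ is a power of $p$, and is prime to $p$ otherwise. So
the exponents of $J$ satisfy $\sum_{j\ge1}\mu_{p^j}=0$. By Lemma~\ref{lem:pole},
$\sum_{j\ge2}\mu_{p^j}=\nu$. Thus $J$ has at least $\nu p(p-1)$ zeros at roots of unity of orders
$p^2,p^3,\dots$. By \eqref{eq:JG} they are zeros of $G$, contrary to Lemma~\ref{lem:zeros}.
\end{proof}

\section{Books with three or more pages}\label{sec:three}

In this section we prove Theorem~\ref{thm:main}(a). When $n=1$ we delete the zero parts of
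$\vects$, so that $m=m'$. By (b), we may assume $m\ge3$. Suppose that there is a sequence of
parameters with $\alpha+m\to\infty$ along which $G(q)$ has no zero in $|q|<1$. Put
$\chi(q)=\prod_k[n+s_k]_q$. We pass to subsequences freely.

\subsection*{The case where $\chi(1)$ is bounded}
We may assume that $n$ and $\vects$ are fixed and $\alpha\to\infty$. Then
$G(e^{-\tau/\alpha})\to G(e^{-\tau},1)$ locally uniformly for $\mathrm{Re}\,\tau>0$. By Hurwitz's
theorem, $G(z,1)$ has no zero in $|z|<1$. By Section~\ref{sec:gf},
\[
G(z,1)=\frac{h(z)}{(1-z)^{N_1}(1+z)^{N_2}},\qquad \deg h\le N_1+N_2-n^2,
\]
for a polynomial $h$. We may take $N_1=n(s+1)+m\binom n2$, since
$\prod_ks_\lambda(1^{n+s_k})$ is a polynomial in $\lambda$ of degree $N_1-n$. As $h(0)=1$ and $h$
has no zero in the open disc, $\chi(1)-N_1+N_2=h'(0)\le\deg h$. That is,
\[
\prod_{k=1}^m(n+s_k)+n^2\le2n(s+1)+mn(n-1).
\]
This is false for $m\ge3$. If $n=1$, the product is at least $2s+2$. If $n\ge2$, it is at least
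$n^m+2ns$, and $n^m+n^2>2n+mn(n-1)$.

\subsection*{The case where $\chi(1)\to\infty$}
Put $y(q)=q^\alpha\chi(q)$, and define $\rho\in(0,1)$ by $y(\rho)=1$. Note that
\[
(1+\rho)^m\le\chi(\rho)=\rho^{-\alpha}\le(1-\rho)^{-m}.
\]
If $m$ is bounded, then $\alpha\to\infty$, so $\rho\to1$ and $\chi(\rho)\to\infty$. If $m\to\infty$,
then $\chi(\rho)\ge\max(1/\rho,(1+\rho)^m)\to\infty$, and hence $m\rho\to\infty$.

Let $B(q)=qy'(q)/y(q)$ and $R=B(\rho)\ge\alpha+m\rho/2$. Then $R(1-\rho)\to\infty$. Indeed, if
$\rho\to1$ then $\alpha(1-\rho)\sim\log\chi(\rho)$, and otherwise we use $m\rho\to\infty$. The
inequality $[l]_q\le l$ gives $0\le qB'(q)\le B(q)/(1-q)$ on $(0,1)$. From now on let
$q=\rho e^{\tau/R}$. For bounded $\tau$ this eventually lies in the unit disc. For bounded real
$\tau$ we get $B(q)/R\to1$, and therefore
\begin{equation}\label{eq:y}
y(q)\to e^\tau,\qquad q^\alpha\to0 .
\end{equation}

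Write $G(q)=\sum_jg_j(q)$, where $g_j$ collects the terms with $|\lambda|=j$. Let $Y$ be the multiset
of monomials of $y$, and let $V_k=\mathbb C^{n+s_k}$. The nonzero modules
$\bigotimes_kS_\lambda(V_k)$ with $|\lambda|=j$ are pairwise nonisomorphic irreducible constituents of
$(\bigotimes_kV_k)^{\otimes j}$ under $\prod_kGL(V_k)$. Each occurs in some
$S_\mu(\bigotimes_kV_k)$. Hence, coefficientwise in $q$,
\begin{equation}\label{eq:dom}
g_j\le\sum_{|\mu|=j}s_\mu(Y)\le y^j.
\end{equation}

We may assume that $g_j(\rho)\to c_j\ge0$ for all $j$, with $c_0=c_1=1$. As a function of $\tau$,
$y(q)^j$ is the moment generating function of a probability measure. By \eqref{eq:y}, this measure
concentrates at $j$ and has bounded exponential moments. So \eqref{eq:dom} gives
$g_j(q)\to c_je^{j\tau}$ locally uniformly for $\tau\in\mathbb C$.

For fixed $t>0$ and bounded $\tau$, the Schur--Littlewood identity and $|q|^\alpha\to0$ eventually give
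\[
\sum_jt^j|g_j(q)|\le\exp\bigl(2t\,y(|q|)+t^2y(|q|)^2\bigr).
\]
Thus $G(q)\to\Psi(e^\tau)$ locally uniformly, where $\Psi(w)=\sum_jc_jw^j$ is entire of order at most
$2$. By Hurwitz's theorem $\Psi$ has no zeros, and by Hadamard's theorem
\[
\Psi(w)=\exp\bigl(w+(c_2-\tfrac12)w^2\bigr).
\]
Since $\Psi\ge1$ on the positive axis, $c_2\ge1/2$.

On the other hand, put $\theta=\rho/(1+\rho)^2$ and $b_k=[n+s_k]_{\rho^2}/[n+s_k]_\rho^2$. Since
$n+s_k\ge2$, we have $b_k\le1-2\theta$. The partitions $(2)$ and $(1,1)$ give
\[
g_2(\rho)\le\prod_{k=1}^m\frac{1+b_k}2+\prod_{k=1}^m\frac{1-b_k}2\le(1-\theta)^m+\theta^m .
\]
If $\rho\to1$, then $c_2\le(3/4)^3+(1/4)^3=7/16$. If $m\rho\to\infty$, then $c_2=0$. Either way we have
a contradiction, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
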